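\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb C}\def\R{\mathbb R}\def\D{\mathbb D}\def\PP{\mathbb P^1}
\def\un{\underline n}\def\ul{\underline\ell}\def\bif{\mathrm{bif}}
\def\dd{\mathrm d}\def\length{\operatorname{length}}

\title[Distribution of postcritically finite anti-rational maps]
{Distribution of postcritically finite anti-rational maps: bifurcation currents without potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the bifurcation currents of marked points, and their exterior products, in families of rational or anti-rational maps which depend only smoothly on real parameters. The sole hypothesis is that no Julia set lies in a circle. Pluripotential theory is replaced by a gap between the growth of lengths and the growth of areas.

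We then obtain a bifurcation measure for anti-rational maps and for anti-polynomials of every degree. Centers of hyperbolic components equidistribute towards it as their periods grow, exponentially fast away from the maps just excluded. For anti-polynomials the convergence is global. For the Tricorn the limit is the measure defined by Gauthier and Vigny, as they had predicted.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article concerns the distribution of postcritically finite maps in parameter spaces on which the dynamics does not depend holomorphically. The holomorphic theory is well understood. It is built on the bifurcation current of DeMarco \cite{De}, its powers, studied by Bassanelli and Berteloot \cite{BB}, and the currents of marked critical points of Dujardin and Favre \cite{DF}.

Levin \cite{Le} proved by potential theory that the centers of the Mandelbrot set equidistribute. Arithmetic methods gave a rate \cite{FRL} and the case of polynomials of any degree \cite{FG}. Pluripotential estimates then led to exponential rates for polynomials \cite{GV2} and, in the work of Gauthier, Okuyama and Vigny \cite{GOV}, for rational maps.

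These methods do not apply to \emph{anti-rational} maps, the complex conjugates of rational maps (see \cite{LM} for a survey). Their critical relations are real equations. The real solutions are only about the square root in number of the complex ones, so complex equidistribution does not see them. Gauthier and Vigny \cite{GV} used external rays instead, in the family $\bar z^2+c$. They defined a measure $\mu^*_\bif$ on the Tricorn as the landing distribution of the parameter rays, and approximated it by Misiurewicz parameters counted with combinatorial weights. They predicted that it also describes the centers, and asked whether it can be obtained by slicing. To our knowledge this prediction has remained open, and no bifurcation measure was available for general anti-polynomials or anti-rational maps.

\medskip

We first show that bifurcation currents need no complex structure on the parameter space. Call a rational or anti-rational map \emph{circular} if its Julia set lies in a circle of $\PP$. This is a closed condition. Let $\omega$ be the spherical area form of mass $1$. For $\un=(n_1,\dots,n_p)$, write $|\un|=\sum n_i$.

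\begin{Theorem}\label{A}
Let $(f_t)_{t\in\Lambda}$ be a $C^\infty$ family of non-circular rational maps, or anti-rational maps, of degree $d\ge2$ over an oriented real manifold. Let $\kappa=\pm d$ be their topological degree and let $a_1,\dots,a_p:\Lambda\to\PP$ be $C^\infty$. As $\min n_i\to\infty$, the forms
\[T_{\un}:=\bigwedge_{i=1}^p\kappa^{-n_i}\big(t\mapsto f_t^{n_i}(a_i(t))\big)^*\omega\]
converge to a closed current $T$. For each compact subset of $\Lambda$ there are $C,\delta>0$ such that all test forms $\varphi$ supported in it satisfy
\[|\langle T_{\un}-T,\varphi\rangle|\le Ce^{-\delta\min n_i}\|\varphi\|_{C^1}.\]
\end{Theorem}

In a holomorphic family, $T$ is the usual product of the currents of the $a_i$. The theorem therefore gives a meaning to the restriction of this product to any real submanifold of non-circular parameters.

\medskip

Let $\mathcal M_d^*$ be the moduli space of anti-rational maps of degree $d$ with marked critical points $c_1,\dots,c_p$, where $p=2d-2$. It is an orbifold of real dimension $2p$. Let $\mathcal E$ be the set of circular classes. A map is a \emph{center of type} $\un$ if each $c_i$ has exact period $n_i$ and the $p$ cycles are disjoint. Set
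\[\mu_{\un}:=d^{-|\un|}\sum_{f\text{ center of type }\un}\delta_f .\]
Our main result is the following.

\begin{Theorem}\label{B}
There is a non-zero positive Radon measure $\mu_\bif$ on $\mathcal M_d^*\setminus\mathcal E$ with the following property. For each compact subset there are $C,\delta>0$ such that, for all $\un$ and all $C^1$ functions $\varphi$ supported in it,
\[|\langle\mu_{\un}-\mu_\bif,\varphi\rangle|\le Ce^{-\delta\min n_i}\|\varphi\|_{C^1}.\]
This measure charges no smooth hypersurface. Its support contains every $f$ whose critical points are all strictly preperiodic and for which $f^2$ is not a flexible Latt\`es map.
\end{Theorem}

The periods need not be distinct, nor of comparable size. The set $\mathcal E$ has at most half the dimension of $\mathcal M_d^*$, since a circular map commutes with a reflection. A circular map has an attracting or a parabolic cycle, and in the first case there are no centers of large type nearby. Thus only the parabolic circular maps are really left out.

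For anti-polynomials nothing is left out. Let $\mathcal P_d^*\simeq\C^{d-1}$ be the space of complex conjugates of monic centered polynomials of degree $d$, with their $p=d-1$ finite critical points marked. Define centers and $\mu_{\un}$ as above.

\begin{Theorem}\label{C}
As $\min n_i\to\infty$, the measures $d\cdot\mu_{\un}$ converge weakly on $\mathcal P_d^*$ to a compactly supported probability measure. The convergence is locally exponentially fast off the finite set of Chebyshev parameters. The number of centers of type $\un$ is asymptotic to $d^{|\un|-1}$. If the $n_i$ are pairwise distinct, it equals
\[\frac1d\prod_{i=1}^{d-1}\Big|\sum_{k\mid n_i}\operatorname{mob}(n_i/k)(-d)^k\Big|,\]
where $\operatorname{mob}$ is the M\"obius function.
\end{Theorem}

For $d=2$ this formula is due to Mukherjee, Nakane and Schleicher \cite{MNS}, who counted the hyperbolic components of the unicritical families. In that case we also identify the limit.

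\begin{Theorem}\label{D}
The centers of period $n$ of the Tricorn equidistribute towards the measure $\mu^*_\bif$ of \cite{GV}. Moreover, in the family $(z^2+a)^2+b$, the restriction of the bifurcation current of the critical point $0$ to the suitably oriented plane $\{a=\bar b\}$ is $\frac12\mu_\bif^*$.
\end{Theorem}

The slicing question of \cite{GV} was about the bifurcation measure of the complex family, whereas we slice its current. We do not treat the unweighted distribution of Misiurewicz parameters, nor the total mass of $\mu_\bif$ on the non-compact space $\mathcal M_d^*\setminus\mathcal E$.

\medskip

The key fact is that, under a non-circular map, lengths of arcs grow exponentially more slowly than $d^n$. We show that this gap survives in families, even when the other marked orbits are constrained to exponentially small targets. Stokes' formula then gives the convergence. An orientation computation turns the resulting signed count into a true count.

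Building invariant currents of smooth maps from a difference of growth rates is an idea found in Robertson \cite{Ro}, and entropy gaps between dimensions were studied by Buzzi \cite{Bu}. Our volume estimates adapt ideas of Gromov \cite{Gr} and Yomdin \cite{Yo}; Bowen balls in parameter space appear in \cite{DGV}. The orientation computation is an analogue of the positive transversality of Levin, Shen and van Strien \cite{LSvS}. Almost periodic critical points were exploited in \cite{GV2,GOV}, and the rescaling used for the support follows Buff and Epstein \cite{BE}.

Section~\ref{s:prelim} collects background. Part~I proves the gap and Theorem~\ref{A}. Part~II proves Theorems~\ref{B}, \ref{C} and \ref{D}.

\section{General preliminaries}\label{s:prelim}

\subsection{Rational maps and semialgebraic curves}

We identify $\PP$ with the unit sphere of $\R^3$, with coordinates $x_1,x_2,x_3$ and with $0$ at a pole. We write $[z,w]$ for the chordal distance and $f^\#$ for the norm of $Df$. The letter $C$ denotes constants that may change from line to line.

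Let $f$ be rational of degree $d$, with Julia set $J_f$ and measure of maximal entropy $\mu_f$. For an anti-rational map, these objects are those of $f^2$. We use the following results.
\begin{enumerate}
\item[(F1)] The measure $\mu_f$ has support $J_f$, no atoms, and Jacobian $d$. If a probability measure $\sigma$ does not charge the exceptional set, then $d^{-k}(f^k)^*\sigma\to\mu_f$ \cite{Ly}.
\item[(F2)] For $\mu_f$-almost every $x$ there are $k_j\to\infty$, a disk $\D(y,r)$ with $f^{k_j}(x)\to y$, and univalent branches $g_j$ of $f^{-k_j}$ on this disk such that $g_j(f^{k_j}(x))=x$ and $g_j'\to0$. This is the existence of contracting inverse branches along typical histories \cite[Ch.~11]{PU}, combined with Poincar\'e recurrence.
\item[(F3)] If a non-empty relatively open subset of $J_f$ lies in a smooth curve, then $f$ is circular. A circular polynomial with connected Julia set is conjugate to a power map or, up to sign, to a Chebyshev polynomial \cite{EvS}.
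\end{enumerate}

The complexity of a semialgebraic set is a bound on the number and the degrees of the polynomials defining it. We need the following standard facts \cite{YC}.
\begin{enumerate}
\item[(F4)] A polynomial self-map of $\R^m$ of degree at most $\Delta$ takes almost every value at most $\Delta^m$ times. A semialgebraic curve of bounded complexity in a fixed cube is a union of boundedly many points and smooth arcs, of bounded length and total curvature. A polynomial of bounded degree takes almost every value boundedly many times on it. Its images under semialgebraic maps of bounded complexity have bounded complexity.
\end{enumerate}

\subsection{The moduli spaces}\label{s:moduli}

We treat two cases together. In the rational case, $\mathcal A$ is the space of tuples $(f,c_1,\dots,c_p)$, where $f=\overline R$ with $R$ rational of degree $d$ and the $c_i$ are its critical points, and $G=\mathrm{PGL}_2(\C)$. In the polynomial case, $R$ is a polynomial, the $c_i$ are its finite critical points and $G$ is the affine group. We give $\mathcal A$ the complex structure for which $R$ and the $c_i$ are holomorphic.

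The space $\mathcal A$ is a manifold, in which the maps with distinct $c_i$ are dense. This is clear for polynomials. In the rational case, let $x$ be a critical point of multiplicity $m$. Consider the monic polynomial whose roots are the nearby critical points, translated to have sum $0$. The variations $\dot R=R'\cdot(z-x)^{-k}$, $1\le k<m$, move its $m-1$ coefficients by an invertible triangular matrix. They do not move those attached to the other critical points. So all these coefficients are part of a coordinate system for $R$, and replacing them by the ordered roots gives a chart of $\mathcal A$.

View the Lie algebra $\mathfrak g$ of $G$ as a space of vector fields. For $0\le s\le1$, the map
\begin{equation}\label{e:j}
j_s(X):=s\,X\circ f-Df\cdot X,\qquad X\in\mathfrak g,
\end{equation}
is injective, because $j_s(X)=0$ forces $X$ to vanish at all repelling periodic points. Together with $\dot c_i=X(c_i)$, it takes values in $T_f\mathcal A$, and $j_1$ is the infinitesimal conjugation. The action of $G$ is proper, since it is so on second iterates. Hence $\mathcal A/G$ is an orbifold.

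A \emph{slice} is a submanifold $\Lambda\subset\mathcal A$ of real dimension $2p$ transverse to the orbits. We orient it so that the isomorphism $T\Lambda\oplus\mathfrak g\to T\mathcal A$ given by $j_1$ preserves orientation. The orbifold charts of $\mathcal M_d^*$ are slices, and so is $\mathcal P_d^*$. A center with $|\un|\ge3$ has trivial stabilizer, so it suffices to prove Theorem~\ref{B} on slices.

\part{In smooth families}

\section{The growth of arcs}

We call a $C^2$ arc \emph{flat} if its length and its total geodesic curvature are at most $1/10$. In the stereographic coordinate centered at one of its points, it is a Lipschitz graph of Euclidean total curvature at most $1$. Lengths of images are counted with multiplicity. The goal of this section is the following gap.

\begin{theorem}\label{t:gap}
Let $\mathcal K$ be a compact set of non-circular rational or anti-rational maps of degree $d$. There are $C>0$ and $1<\theta<d$ such that $\length(f^k\circ\gamma)\le C\theta^k$ for all $f\in\mathcal K$, all flat arcs $\gamma$ and all $k\ge0$.
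\end{theorem}

\subsection{Flat arcs and the measure of maximal entropy}

Here $f$ is a non-circular rational map. Let $\gamma^s$ be the $s$-neighborhood of $\gamma$. Suprema are taken over flat arcs.

\begin{lemma}\label{l:null}
We have $\sup_\gamma\mu_f(\gamma^s)\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
Otherwise some Hausdorff limit $\gamma$ of flat arcs has positive measure. It is the graph of a function whose derivative has bounded variation, so it has a tangent outside a countable set. Choose a $\mu_f$-density point $x\in\gamma$ which satisfies (F2) and at which $\gamma$ has a tangent line $L$. Take a coordinate with $x=0$.

Let $\lambda_j=|g_j'(f^{k_j}(x))|$. By Koebe's theorem, we may assume that $g_j/\lambda_j$ converges to a univalent map $g$ with $g(y)=0$. Choose $a>0$ and a disk $D'\ni y$ with $g(D')\Subset\D(0,a)\Subset g(\D(y,r))$. For large $j$, the disk $B_j=\D(0,a\lambda_j)$ lies between $g_j(D')$ and $g_j(\D(y,r))$. Hence $\mu_f(B_j)\le d^{-k_j}$ and
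\[\mu_f\big(D'\setminus g_j^{-1}(\gamma)\big)\le d^{k_j}\mu_f(B_j\setminus\gamma)\le\frac{\mu_f(B_j\setminus\gamma)}{\mu_f(B_j)}\longrightarrow0 .\]
A compact subset of $D'\setminus g^{-1}(L)$ misses $g_j^{-1}(\gamma)$ for large $j$, so it has measure zero. Thus $J_f\cap D'\subset g^{-1}(L)$. As $y\in J_f$, this contradicts (F3).
\end{proof}

Let $U_\sigma(z)=\int\log[z,w]\,\dd\sigma(w)$, and let $\partial_\perp$ be the normal derivative along an arc.

\begin{lemma}\label{l:pot}
Let $\sigma_j^\pm$ be positive measures, each the sum of a measure with bounded density and of finitely many atoms. Suppose that both sequences converge weakly to the same multiple of $\mu_f$, and put $\sigma_j=\sigma_j^+-\sigma_j^-$. Then
\[\sup_\gamma\Big(\sigma_j^+(\gamma)+\int_\gamma|\partial_\perp U_{\sigma_j}|\Big)\longrightarrow0 .\]
\end{lemma}

\begin{proof}
By Rolle's theorem, the variation of $\arg(z-w)$ along a plane arc avoiding $w$ is at most $\pi$ plus its total curvature. Hence $\int_\gamma|\partial_\perp\log[\cdot,w]|\le C$ for all $w$ and all flat $\gamma$.

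Fix $s>0$. With a continuous cutoff, split the kernel $\partial_\perp\log[z,w]$ into a part supported in $[z,w]<s$ and a part vanishing near the diagonal. The second part is continuous in $z$, $w$ and the normal direction, so its integral against $\sigma_j$ tends to $0$ uniformly. The first part contributes at most $C(\sigma_j^++\sigma_j^-)(\gamma^s)$. Testing against uniformly Lipschitz functions gives
\[\limsup_j\ \sup_\gamma\sigma_j^\pm(\gamma^s)\le C\sup_\gamma\mu_f(\gamma^{2s}).\]
We conclude by Lemma~\ref{l:null}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:gap}}

Passing to second iterates, we may assume that the maps are rational. It is enough to treat a neighborhood of one map $f_0$.

As $f_0$ is not circular, it has at most one exceptional point, which is then fixed and superattracting. Choose closed disks $V'\Subset V$ around it, containing no other critical point of $f_0$, such that $f(V)\subset V'$ and $f^\#\le1/2$ on $V$ for $f$ near $f_0$. Let $\chi$ be smooth, equal to $1$ off $V'$ and to $0$ near the exceptional point. If there is no such point, take $V=V'=\emptyset$ and $\chi=1$.

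The function $\psi_f=\chi\log f^\#$ equals $U_\sigma$ up to a constant. Here $\sigma$ has mass zero, depends continuously on $f$, and is the sum of a smooth form and of the Dirac masses at the critical points outside $V$. Likewise $\psi_f\circ f^k=U_{(f^k)^*\sigma}$ up to a constant.

Given $\epsilon>0$, we claim that for every large $N$ there is a neighborhood of $f_0$ on which the following quantities are at most $\epsilon d^N$ for all flat $\gamma$:
\begin{enumerate}
\item[(a)] the integral $\int_\gamma|\partial_\perp\sum_{k<N}\psi_f\circ f^k|$;
\item[(b)] the number of points of $\gamma$ sent by some $f^k$, $k<N$, to a critical point outside $V$;
\item[(c)] the length of $f^N\circ\gamma$.
\end{enumerate}
Indeed, for $f=f_0$ the measures $d^{-N}\sum_{k<N}(f^k)^*\sigma^\pm$ tend to the same multiple of $\mu_{f_0}$, by (F1). This remains true for maps $f=f_N$ tending to $f_0$ fast enough. If the claim failed, we could choose such maps violating it, and Lemma~\ref{l:pot} excludes this for (a) and (b). For (c), apply the same argument to $x_l\circ f^N$. Each $x_l$ is, up to a constant, the potential of a smooth form of mass zero, and $(f^N)^\#\le\sum_l|\partial_\perp(x_l\circ f^N)|$ by conformality.

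Now consider the components of $\gamma\setminus f^{-N}(V')$ which $f^N$ does not map into $V$. By (c), there are at most $1+C\epsilon d^N$ of them. On these components $\log(f^N)^\#=\sum_{k<N}\psi_f\circ f^k$. Cut them at the points in (b). A conformal map $g$ increases the total geodesic curvature of an arc by at most $\int|\partial_\perp\log g^\#|$. So by (a) and (c), the images can be cut into at most $C(1+\epsilon d^N)$ flat arcs. Fix $\epsilon$ and $N$ so that this number is at most $d^N/2$, with $d^N>2$.

The rest of $f^N\circ\gamma$ lies in $V$, where lengths decrease. Thus $\ell_k=\sup_\gamma\length(f^{kN}\circ\gamma)$ satisfies $\ell_{k+1}\le\frac12d^N\ell_k+\ell_1$. The theorem follows with $\theta=2^{-1/N}d$. \qed

\section{The bifurcation currents}

We work near a closed cube $Q\subset\R^m$ of parameters, under the hypotheses of Theorem~\ref{A}. Let $\theta$ be given by Theorem~\ref{t:gap} for $\{f_t\}_{t\in Q}$. Put
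\[F(t,z)=(t,f_t(z)),\qquad\Phi_{i,k}(t)=F^k(t,a_i(t)).\]

\subsection{Cells}

In this subsection and the next, $n\ge1$ is an upper bound for the $n_i$. An \emph{$\eta$-cell} for $\un$ is a Borel set $S\subset Q$ such that $\Phi_{i,k}(S)$ has diameter at most $\eta$ for all $i$ and all $k\le n_i$. On exponentially small cells, orbits are almost polynomials of bounded degree.

\begin{lemma}\label{l:approx}
Let $\alpha,B>0$ and let $u$ be a smooth function on $Q\times\PP$. There is $\Delta$ such that the following holds for large $n$. For each $e^{-\alpha n}$-cell $S$ and each $k\le n_i$, some polynomial $P$ of degree at most $\Delta$ satisfies
\[|P-u\circ\Phi_{i,k}|+\|\dd P-\dd(u\circ\Phi_{i,k})\|\le e^{-Bn}\quad\text{on }S.\]
\end{lemma}

\begin{proof}
Extend $F$, $\Phi_{i,0}$ and $u$ to compactly supported smooth maps of Euclidean spaces. By the chain rule, there is $L$ such that $\|F^j\|_{C^r}\le C_re^{Lrj}$ for all $r,j\ge1$. Write $u\circ\Phi_{i,k}$ as a composition of $\Phi_{i,0}$, of iterates $F^j$ with $j\le\alpha n/2L$, and of $u$. The number $q$ of factors can be bounded in terms of $\alpha$ and $L$.

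Fix $t_0\in S$. Replace each factor by its Taylor polynomial of degree $r$ at the corresponding point of the orbit of $t_0$. On the ball of radius $2e^{-\alpha n}$ about that point, the $C^1$ error is at most $C_re^{-(r-1)\alpha n/2}$. Composition amplifies errors by at most $e^{Cn}$, with $C$ independent of $r$. For $r$ large, an induction on the factors shows that the approximate orbits of points of $S$ stay in these balls and that the final error is at most $e^{-Bn}$. Take $\Delta=r^q$.
\end{proof}

\begin{lemma}\label{l:cover}
Given $\epsilon>0$, the following holds for all small $\alpha>0$, with $\eta=e^{-\alpha n}$.
\begin{enumerate}
\item The cube $Q$ is a union of at most $Ce^{\epsilon n}d^{|\un|}$ $\eta$-cells.
\item If $p=1$, a semialgebraic curve $\Gamma\subset Q$ of complexity at most $\Delta$ is a union of at most $C_\Delta e^{\epsilon n}\theta^{n_1}$ $\eta$-cells.
\end{enumerate}
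\end{lemma}

\begin{proof}
For a single map $f$, say that a set is \emph{$N$-small} if it and its first $N$ images have diameter at most $\eta/2$. The sphere is a union of $C\eta^{-2}d^N$ such sets, by Gromov's argument \cite{Gr}. Indeed, $z\mapsto(z,\dots,f^N(z))$ is a holomorphic curve of area $O(d^N)$, after conjugating every other coordinate if necessary. By Lelong's inequality, it has area at least $r^2/C$ in each polydisk of small radius $r$ centered on it, which bounds the size of separated sets. Similarly, by Theorem~\ref{t:gap} and (F4), a semialgebraic curve of bounded complexity in $\PP$ is a union of $C\eta^{-1}\theta^N$ sets that are $N$-small.

(1) By intersecting covers, we may assume $p=1$. Let $\beta>0$ and cut $[0,n_1]$ into at most $1+1/\beta$ blocks of length at most $N=\lceil\beta n\rceil$. Cut $Q$ into cubes of side about $\eta e^{-LN}/C$. On each of them, the first $N$ iterates of $f_t$ are uniformly $\eta/8$-close to those of a single map $f$. At the start of a block of length $N'$, record which $N'$-small set for $f$ contains the orbit of $a_1(t)$. Parameters in the same cube with the same record form a cell. The number of cells is at most
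\[C(\eta^{-1}e^{LN})^m(C\eta^{-2})^{1+1/\beta}d^{n_1}.\]
Choose first $\beta$ and then $\alpha$ small.

(2) Use the same cubes and blocks. Suppose that $S\subset\Gamma$ is a cell up to the starting time $k$ of a block of length $N'$. Lemma~\ref{l:approx} gives a polynomial map $P:\R^m\to\R^3$ of bounded degree such that, for $t\in S$, the point $f_t^k(a_1(t))$ is $Ce^{-Bn}$-close to the image of $\Gamma$ under $P/\|P\|$. This image has bounded complexity, so it is a union of $C\eta^{-1}\theta^{N'}$ sets that are $N'$-small. For $B$ large, recording a nearby one splits $S$ into cells up to time $k+N'$. The count ends as in (1). The complexities affect only the constant, since the number of blocks is bounded.
\end{proof}

\subsection{A volume estimate}

Fix $K>0$ and smooth real functions $u_1,\dots,u_m$ on $Q\times\PP$. For each $l$, choose an index $i(l)$ and put $U_l=u_l\circ\Phi_{i(l),n_{i(l)}}$. We say that $U_l$ \emph{involves} $a_{i(l)}$, unless $u_l$ depends only on $t$. Consider the density
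\[\Theta=\frac{|\dd U_1\wedge\dots\wedge\dd U_m|}{\prod_l\big(|U_l|+e^{-Kn}\big)}.\]

\begin{proposition}\label{p:vol}
\begin{enumerate}
\item For each $\alpha>0$, we have $\int_S\Theta\le Cn^m$ for every $e^{-\alpha n}$-cell $S$.
\item If at most one $U_l$ involves $a_i$, then $\int_Q\Theta\le C_\epsilon e^{\epsilon n}d^{|\un|}(\theta/d)^{n_i}$ for every $\epsilon>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $n$ is large.

(1) Replace each $U_l$ by the polynomial $P_l$ of Lemma~\ref{l:approx}. For $B$ large this changes $\Theta$ by at most $1$ on $S$. The $P_l$ are bounded on $S$, and $\int_{-C}^C(|y|+e^{-Kn})^{-1}\dd y=O(n)$. The area formula and (F4) give the bound.

(2) Say that $U_2,\dots,U_m$ do not involve $a_i$. Cover $Q$ by $Ce^{\epsilon n}d^{|\un|-n_i}$ cells for the tuple in which $n_i$ is replaced by $0$. On each of them, replace $U_2,\dots,U_m$ by polynomials as in (1). By the coarea formula, the integral over this cell is at most
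\[C+Cn^{m-1}\sup_\Gamma\int_\Gamma\frac{|\dd U_1|}{|U_1|+e^{-Kn}},\]
where $\Gamma$ runs over the regular parts of the fibers of $(P_2,\dots,P_m)$ in $Q$. These curves have bounded complexity. By Lemma~\ref{l:cover}(2), each is a union of $Ce^{\epsilon n}\theta^{n_i}$ cells for the single point $a_i$. If $U_1$ involves $a_i$, replace it by a polynomial on each of them; by (F4), each contributes $O(n)$. If it does not, (1) already bounds the integral over the original cell. Summing and renaming $\epsilon$ ends the proof.
\end{proof}

\subsection{Convergence: Theorem~\ref{A}}

For later use we allow small moving targets. Let $w_i:Q\to\C$ be smooth and put $\tau_i(t,z)=z-w_i(t)$. Let $\omega_\rho$ be the image under $z\mapsto\rho z$ of a fixed smooth radial probability form supported in $\D$. With $\rho_i=e^{-Kn_i}$, set
\[T_{i,k}=\kappa^{-k}\Phi_{i,k}^*\omega,\qquad\Omega_i=\kappa^{-n_i}(\tau_i\circ\Phi_{i,n_i})^*\omega_{\rho_i}.\]

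\begin{proposition}\label{p:trunc}
There are $C,\delta>0$ with the following property. Let each $S_i$ be either $T_{i,n_i}$ or $\Omega_i$. For $M\ge1$, put $S_i^M=T_{i,M}$ if $n_i\ge M$ and $S_i^M=S_i$ otherwise. Then, for all $C^1$ forms $\varphi$ supported in the interior of $Q$,
\[\Big|\int\varphi\wedge\Big(\bigwedge_iS_i-\bigwedge_iS_i^M\Big)\Big|\le Ce^{-\delta M}\|\dd\varphi\|_\infty .\]
\end{proposition}

\begin{proof}
Let $n$ decrease from $\max n_i$ to $M$. At level $n$, first replace each $\Omega_i$ with $n_i=n$ by $T_{i,n}$. Then, if $n>M$, replace each $T_{i,n}$ by $T_{i,n-1}$. We make these replacements one at a time. There are at most $2p$ of them at each level, and all the times then present are at most $n$.

The closed forms $F^*\omega-\kappa\omega$ and $\tau_i^*\omega-\omega$ have integral zero on the fibers of $Q\times\PP$, so they have smooth primitives. Also $\omega_\rho-\omega$ has a rotation-invariant primitive of norm at most $C/([z,0]+\rho)$. Thus a replacement changes the $i$-th factor by $\kappa^{-n}\dd(\Phi_{i,k}^*\beta)$, where $k\in\{n-1,n\}$ and $\beta$ is a sum of boundedly many terms
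\[b\,\dd u,\qquad|b|\le C\big(|u|+e^{-Kn}\big)^{-1}.\]
Here $u$ belongs to the fixed list of the functions $t_l$, $x_l$ and $x_l\circ\tau_j$. In the same way, the forms $\omega$ and $\tau_j^*\omega_{\rho_j}$ with $n_j\le n$ are sums of terms $b\,\dd u\wedge\dd u'$ with $|b|\le C(|u|+e^{-Kn})^{-1}(|u'|+e^{-Kn})^{-1}$.

All factors are closed. By Stokes' formula, the integral changes by at most $C\|\dd\varphi\|_\infty d^{-|\un'|}\sum\int_Q\Theta$, where $\un'$ is the current tuple of times. In each $\Theta$ at most one function involves $a_i$. By Proposition~\ref{p:vol}(2), the change is at most $C\|\dd\varphi\|_\infty e^{\epsilon n}(\theta/d)^n$. Take $\epsilon=\delta=\frac12\log(d/\theta)$ and sum over $n\ge M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
With $S_i=T_{i,n_i}$, the proposition bounds $T_{\un}-T_{(M,\dots,M)}$ for every $M\le\min n_i$. This gives the convergence and its rate on $Q$. A partition of unity concludes.
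\end{proof}

\begin{corollary}\label{c:T}
\begin{enumerate}
\item The current $T$ is unchanged if $\omega$ is replaced by a smooth closed $2$-form on $Q\times\PP$ with integral $1$ on the fibers.
\item It depends continuously on $(F,a_1,\dots,a_p)$ for the $C^\infty$ topology.
\item If $m=2p$ and $T$ is a positive measure, it charges no smooth hypersurface.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) requires $p$ more replacements of the same kind. Item (2) holds because our constants depend only on a compact set of non-circular maps and on bounds for finitely many derivatives.

For (3), choose coordinates in which the hypersurface is $\{t_1=0\}$. Take $\varphi=\varphi_0(t)\chi(e^{KM}t_1)$, with fixed bump functions $\varphi_0$ and $\chi$. Then $\dd\varphi$ is the sum of a bounded form and of $b\,\dd t_1$, where $|b|\le C(|t_1|+e^{-Kn})^{-1}$ for all $n\ge M$. This weight is allowed in $\Theta$, so the proof above gives $|\langle T-T_{(M,\dots,M)},\varphi\rangle|\le Ce^{-\delta M}$. Moreover $|\langle T_{(M,\dots,M)},\varphi\rangle|\le e^{(C'-K)M}$ with $C'$ independent of $K$. Take $K>C'$ and let $M\to\infty$.
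\end{proof}

\part{In the anti-holomorphic moduli spaces}

\section{Transversality of periodic relations}\label{s:trans}

Let $Q$ be a small cube in a slice. In the rational case, we rotate the sphere so that the $c_i$ and their images stay in a bounded part of $\C$. Put
\[\Psi_i(t)=f_t^{n_i}(c_i(t))-c_i(t),\qquad\rho_i=e^{-Kn_i},\qquad W=\bigcap_i\{|\Psi_i|<\rho_i\}.\]
In this section circular maps are allowed, and the constants $C$ depend neither on $\un$ nor on $K$.

\subsection{Infinitesimal deformations}\label{s:def}

Write $f=\overline R$. Vector fields and Beltrami forms pull back by
\[f^*X=\overline{X\circ f}/R',\qquad f^*\nu=\overline{\nu\circ f}\cdot\overline{R'}/R',\]
and $\bar\partial f^*X=f^*\bar\partial X$ off the critical points. For bounded $\nu$, the equation $\bar\partial Y=\nu$ has a solution with $\|Y\|_{C^{3/4}}\le C\|\nu\|_\infty$. In the polynomial case, $\nu$ will have compact support in $\C$ and the vector fields are required to vanish at $\infty$.

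Suppose that the $c_j$ are distinct, and that $X,Y$ are such fields with $\bar\partial Y=f^*\bar\partial X$. Then $\dot f=X\circ f-Df\cdot Y$ is tangent to $\mathcal A$. Indeed, $\dot R=\overline{X\circ f}-R'Y$ is a continuous section of $R^*T\PP$, holomorphic off a finite set. Since $X(f(z))-X(f(c_j))=O(|z-c_j|^{3/2})$, we get
\[\dot c_j=-\dot R'(c_j)/R''(c_j)=Y(c_j).\]

\subsection{Almost periodic critical points}

\begin{proposition}\label{p:robust}
If $K$ is large, then for all $\un$ and all $t\in W$:
\begin{enumerate}
\item $f_t^{n_i}$ has an attracting fixed point $z_i$ with $|z_i-c_i|\le2\rho_i$, and $f_t$ has no other periodic point within distance $r_i=e^{-Cn_i}$ of $z_i$;
\item every tangent vector satisfies $|\dot t|\le\sum_ie^{Cn_i}|D\Psi_i\cdot\dot t|$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $(t,z)\mapsto f_t^{n_i}(z)$ has $C^2$ norm at most $e^{Cn_i}$, and its differential in $z$ vanishes at $c_i$. This gives a fixed point $z_i$ as in (1), with $|f^{n_i}(z)-z_i|\le|z-z_i|/4$ on $\D(z_i,r_i)$, and (1) follows. Put $\Xi_i=z_i-c_i$. Differentiating $\Psi_i-\Xi_i=f^{n_i}(c_i)-f^{n_i}(z_i)$ gives
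\begin{equation}\label{e:Xi}
\|D\Psi_i-D\Xi_i\|\le e^{Cn_i}|z_i-c_i|.
\end{equation}

For (2), we may assume by continuity that the $c_j$ are distinct. Fix $i$ and $w\in\C$. We build a deformation which moves $c_i$ by $w$ relative to its cycle. By the pigeonhole principle, there is $r\in[8^{-p-1}r_i,r_i/8]$ such that the annulus $A=\{r\le|z-z_i|\le2r\}$ is at distance at least $r/2$ from the critical points. Thus $|R'|\ge r^p/C$ on $A$. Let $\chi$ be a cutoff equal to $1$ on $\D(z_i,r)$ and supported in $\D(z_i,2r)$. Set
\[h(z)=-w\int_{z_i}^z\frac{R'(\zeta)}{\zeta-c_i}\,\dd\zeta,\qquad\nu=\frac h{R'}\,\bar\partial\chi .\]
Then $\|\nu\|_\infty\le e^{Cn_i}|w|$. An orbit meets $A$ at most once in each class of times modulo $n_i$. Hence $\sum_{k\ge0}(f^k)^*\nu$ is bounded by $n_i\|\nu\|_\infty$. Write this sum as $\bar\partial Y$ and put
\[\dot R=\overline{Y\circ f}-R'Y+\chi h .\]
Off the critical points, $\bar\partial(\dot R/R')=f^*\bar\partial Y-\bar\partial Y+\nu=0$, so this is a tangent vector to $\mathcal A$. After adding an element of $\mathfrak g$ to $Y$, it is tangent to the slice. Call it $v_i(w)$. It is real-linear in $w$, and both $|v_i(w)|$ and $\|Y\|_{C^{3/4}}$ are at most $e^{Cn_i}|w|$.

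As in \S\ref{s:def}, we find $\dot c_j=Y(c_j)+\delta_{ij}w$. Since $\chi h$ vanishes at every periodic point, $\dot z_j=Y(z_j)$. For $w=(w_i)\in\C^p$, put $v(w)=\sum v_i(w_i)$ and $\|w\|=\sum e^{Cn_i}|w_i|$. With \eqref{e:Xi} we obtain
\[|v(w)|\le\|w\|,\qquad|D\Psi_j\cdot v(w)+w_j|\le e^{Cn_j}\rho_j^{3/4}\|w\|.\]
For $K$ large, this gives $\|D\Psi\cdot v(w)+w\|\le\|w\|/2$. So $v$ is an isomorphism onto the tangent space and $|v(w)|\le2\|D\Psi\cdot v(w)\|$, which is (2).
\end{proof}

By (2), segments of the polydisk $\prod\D(0,\rho_i)$ lift through $\Psi$ to paths of length at most $2\sum e^{Cn_i}\rho_i$. We deduce the following.

\begin{corollary}\label{c:comp}
If $\min n_i$ is large, each component of $W$ meeting a given compact subset of the interior of $Q$ has diameter at most $e^{-\min n_i}$. It is mapped diffeomorphically onto $\prod\D(0,\rho_i)$ by $\Psi$.
\end{corollary}

\subsection{The orientation at a center}

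At a zero of $\Psi$ we have $D\Psi=D\Xi$, by \eqref{e:Xi}. In particular, this invertible map does not change when the $n_i$ are replaced by other multiples of the periods.

\begin{proposition}\label{p:sign}
Suppose that the $c_i$ are distinct and periodic, and let $\mathsf P$ be the union of their cycles. Then $\det D\Xi$ has sign $(-1)^{\#\mathsf P}$.
\end{proposition}

\begin{proof}
We may assume $\mathsf P\subset\C$. For $0\le s\le1$, define $L_s:T_f\mathcal A\times\C^{\mathsf P}\to\C^{\mathsf P}\times\C^p$ by
\[L_s(\dot f,\xi)=\Big(\big(\dot f(x)+Df\cdot\xi_x-s\,\xi_{f(x)}\big)_{x\in\mathsf P},\ \big(\xi_{c_i}-\dot c_i\big)_i\Big).\]
Its kernel contains the image of the injective map $X\mapsto(j_s(X),X|_{\mathsf P})$, see \eqref{e:j}.

We claim that $L_s$ is onto. Let $Z$ be a smooth vector field supported in the basin of $\mathsf P$, locally constant near $\mathsf P$, with arbitrary values on $\mathsf P$. Orbits meet the support of $\bar\partial Z$ a bounded number of times, so we can solve $\bar\partial Y=\sum_{k\ge1}s^{k-1}(f^k)^*\bar\partial Z$. By \S\ref{s:def}, the vector $\dot f=(sY+Z)\circ f-Df\cdot Y$ is tangent to $\mathcal A$, and $L_s(\dot f,Y|_{\mathsf P})=(Z\circ f|_{\mathsf P},0)$. As $f$ permutes $\mathsf P$, the image contains $\C^{\mathsf P}\times0$. The vectors $(0,\xi)$ give an arbitrary second component, which proves the claim.

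Counting dimensions, $L_s$ induces an isomorphism on the quotient by $\mathfrak g$. Its orientation sign does not depend on $s$. At $s=0$, the embedding of $\mathfrak g$ and the last $p$ components are complex-linear, while the first $\#\mathsf P$ components are antilinear. So the sign is $(-1)^{\#\mathsf P}$.

At $s=1$ the quotient is $T_f\Lambda\times\C^{\mathsf P}$. Each cycle contains a critical point, so $\xi\mapsto(\lambda Df\cdot\xi_x-\xi_{f(x)})_x$ is invertible for all $\lambda\in[0,1]$. It therefore preserves orientation for $\lambda=1$. The vanishing of the first component of $L_1$ says that $\xi$ is the velocity of the cycles, and the second component is then $D\Xi\cdot\dot f$. Eliminating $\xi$ shows that $D\Xi$ has the sign of $L_1$.
\end{proof}

Thus all centers of type $\un$ have sign $(-1)^{|\un|}$. Other zeros of $\Psi$ may have the opposite sign, and we shall have to remove them.

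\section{Distribution of centers: Theorem~\ref{B}}

On the non-circular part of a slice, let $\mu_\bif$ be the current $T$ of Theorem~\ref{A} for $a_i=c_i$. It is a priori only a distribution. This section applies in both the rational and the polynomial case.

\subsection{Equidistribution}\label{s:equi}

Keep the notation of Section~\ref{s:trans}, with $Q$ non-circular and $K$ large. Assume that $n_1\le\dots\le n_p$ and that $\|\varphi\|_{C^1}\le1$. Increasing $K$, Corollary~\ref{c:comp} holds for all $\un$ near the support of $\varphi$. Let $\Omega=\bigwedge\Omega_i$, with targets $w_i=c_i$. By Proposition~\ref{p:trunc},
\begin{equation}\label{e:main}
\Big|\int\varphi\,\Omega-\langle\mu_\bif,\varphi\rangle\Big|\le Ce^{-\delta n_1}.
\end{equation}

Let $\mathcal R_l$ be the set of pairs $(k,j)$ of one of two kinds: either $j=l$ and $k$ is a proper divisor of $n_l$, or $j\ne l$, $n_j=n_l$ and $0\le k<n_l$. A zero of $\Psi$ is a center of type $\un$ if and only if $f^k(c_l)\ne c_j$ for all $l$ and all $(k,j)\in\mathcal R_l$. Take a smooth function $0\le\chi\le1$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put
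\[\chi_l=\prod_{(k,j)\in\mathcal R_l}\chi\Big(\rho_l^{-1/2}\,[f^k(c_l),c_j]\Big).\]
We have $\|\dd\chi_l\|_\infty\le e^{Kn_l}$. On $W$, the distance $[f^k(c_l),c_j]$ differs from $[f^k(z_l),z_j]$ by at most $e^{Cn_l}\rho_l$. The latter is either $0$ or at least $e^{-Cn_l}$, by Proposition~\ref{p:robust}(1). So $\chi_1\cdots\chi_p$ equals $1$ on the components of $W$ containing a center of type $\un$, and $0$ on the others.

By Corollary~\ref{c:comp} and Proposition~\ref{p:sign}, $\tilde\mu=\chi_1\cdots\chi_p\,\Omega$ is therefore a positive measure. It is obtained by spreading each atom of $\mu_{\un}$ over a set of diameter at most $e^{-n_1}$.

\begin{lemma}\label{l:bad}
Let $\varphi_l=\varphi\,\chi_1\cdots\chi_{l-1}(1-\chi_l)$. Then $|\int\varphi_l\,\Omega|\le Ce^{-n_l/10}$.
\end{lemma}

\begin{proof}
Fix an integer $A\ge2$ with $A\delta\ge K+1$, and put $M=An_l$ and $n_j'=\min(n_j,M)$. Since $\|\dd\varphi_l\|_\infty\le Ce^{Kn_l}$, Proposition~\ref{p:trunc} allows us to replace $\Omega$ by $\Omega^M=\bigwedge\Omega_j^M$, with an error $Ce^{-n_l}$. The factors with $n_j=n_l$ are unchanged.

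The support of $\varphi_l\,\Omega^M$ is covered by at most $pn_l$ sets $Z_{k,j}$, indexed by $\mathcal R_l$, on which $[f^k(c_l),c_j]\le2\rho_l^{1/2}$ and $|\Psi_l|,|\Psi_j|\le\rho_l$. On $Z_{k,j}$, each point $f^s(c_l)$ with $s\le n_l$ lies within $e^{Cn_l}\rho_l^{1/2}\le e^{-n_l}$ of
\[f^{\,s\bmod k}(c_l)\ \text{ if }j=l,\qquad f^{\,(s-k)\bmod n_l}(c_j)\ \text{ if }j\ne l.\]
Let $\un''$ be $\un'$ with $n_l$ replaced by $\lfloor n_l/2\rfloor$, and let $\eta=e^{-\alpha M}$ with $\alpha\le1/A$. The intersection of $Z_{k,j}$ with an $\eta$-cell for $\un''$ is thus a $3\eta$-cell for $\un'$. Lemma~\ref{l:cover}(1) and Proposition~\ref{p:vol}(1), with $n=M$, give
\[\int|\varphi_l\,\Omega^M|\le Cn_lM^{2p}e^{\epsilon M}d^{|\un''|-|\un'|}\le Cn_l^{2p+1}e^{\epsilon An_l}d^{-n_l/2}.\]
It remains to take $\epsilon=1/(10A)$.
\end{proof}

Since $\varphi-\varphi\chi_1\cdots\chi_p=\sum_l\varphi_l$, estimate \eqref{e:main} holds for $\tilde\mu$ in place of $\Omega$, with a smaller $\delta$. Applied to a bump function, it shows that $\tilde\mu$ has locally bounded mass. Hence $|\langle\tilde\mu-\mu_{\un},\varphi\rangle|\le Ce^{-n_1}$. This proves the estimate of Theorem~\ref{B}. In particular $\mu_\bif$ is a positive measure, independent of the slice. It charges no hypersurface by Corollary~\ref{c:T}(3).

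\subsection{Misiurewicz maps lie in the support}

Suppose that all the $c_i$ are strictly preperiodic for $f=f_{t_0}$, and that $f^2$ is not a flexible Latt\`es map. Let $\mathsf P$ be the union of the orbits of the $c_i$, which we may assume to lie in $\C$. Its cycles are repelling.

Let $x$ be one of the $c_i$, of multiplicity $m_x$. For $t$ near $t_0$, let $x(t)$ be the barycenter of the marked points near $x$, and let $s_x\in\C^{m_x-1}$ record their positions relative to $x(t)$. Let $y=f^{k_x}(x)$, $k_x\ge1$, be the first point of the orbit which is critical or periodic; we call it the successor of $x$. Let $y(t)$ be the corresponding barycenter or periodic point, and put $b_x=f_t^{k_x}(x(t))-y(t)$.

\begin{lemma}\label{l:mis}
The functions $(s_x,b_x)_x$ are local coordinates on the slice.
\end{lemma}

\begin{proof}
This is Thurston's rigidity argument. The dimensions agree, so consider a tangent vector with $\dot s_x=\dot b_x=0$ for all $x$. At critical and periodic points of $\mathsf P$, let $\xi$ be the velocity of the continuation. Extend $\xi$ to $\mathsf P$ by pulling back. Then $\xi_{f(x)}=\dot f(x)+Df\cdot\xi_x$ on all of $\mathsf P$. In the polynomial case add $\infty$ to $\mathsf P$, with $\xi_\infty=0$.

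Let $X$ be a smooth field, holomorphic near $\mathsf P$ and equal to $\xi$ on $\mathsf P$. At a critical point $x$, the condition $\dot s_x=0$ gives $\dot R(z)=\dot R(x)-\xi_xR'(z)+O((z-x)^{m_x+1})$. Hence $Y=f^*X-\dot R/R'$ is another such field, and $\bar\partial Y=f^*\bar\partial X$.

Applying this twice, we get $\int(q-(f^2)_*q)\,\bar\partial X=0$ for every quadratic differential $q$ with at most simple poles, all in $\mathsf P$. The operator $\mathrm{id}-(f^2)_*$ is invertible on this space, because $f^2$ is not a flexible Latt\`es map \cite{DH,BE}. So $\xi$ is the restriction of some $X\in\mathfrak g$. For this $X$, the field $Y$ is holomorphic and equals $X$ on $\mathsf P$, which has at least three points. Thus $\dot f=j_1(X)$, which vanishes since the slice is transverse to the orbits.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{B}]
Assume moreover that $f$ is not circular, which is automatic in the rational case. Let $N$ run over the even multiples of all the periods in $\mathsf P$. Put $\epsilon_y=|Df^N(y)|^{-1}$ for periodic $y$, and $\epsilon_x=\epsilon_y^{1/(m_x+1)}$ for a critical point $x$ with successor $y$. Introduce the parameter $t'=(s',b')$ by $s_x=\epsilon_xs_x'$ and $b_x=\epsilon_yb_x'$. For bounded $t'$, the distance $|t-t_0|$ is exponentially small in $N$.

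By Koenigs linearization, along a subsequence, $f_t^N(y(t)+\epsilon_yz)$ tends to a non-constant meromorphic function $\mathcal L_y(z)$ with $\mathcal L_y(0)=y$, for each periodic $y$. For $x$ critical with successor $y$,
\[\epsilon_y^{-1}\big(f_t^{k_x}(x(t)+\epsilon_xz)-y(t)\big)\longrightarrow\Pi_x(z)=b_x'+A_x\int_0^z\prod_j(\zeta-s'_{x,j})\,\dd\zeta,\]
where $A_x\ne0$ and the last term is to be conjugated if $k_x$ is odd. Both convergences are $C^\infty$ in $(t',z)$ on compact sets.

Let $k_i$ be the first time at which the orbit of $c_i$ reaches a periodic point $y_i$. In the parameter $t'$, the family tends to the constant family $f$, and the marked point $f_t^{N+k_i}(c_i)$ tends to $H_i=\mathcal L_{y_i}\circ V_i$. Here $V_i(t')$ is the image of the $i$-th critical point under the relevant composition of the $\Pi_x$.

Conjugate the coordinate at each critical point which needs an odd number of steps to become periodic, and conjugate the parameters accordingly. All the $\Pi_x$ become holomorphic, and $V=(V_i)$ becomes a complex polynomial map. A centered polynomial whose only critical value is $0$ is a monomial. Going backwards along the orbits, we deduce that $V^{-1}(0)=\{0\}$.

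So $H=(H_i)$ is holomorphic and open at $0$, and $H(0)\in J_f^p$. The forms $T_{\un}$ of the limit family have constant sign. By (F1), their mass on a ball $B\ni0$ has lower limit at least $\mu_f^{\otimes p}(\operatorname{int}H(B))>0$. Thus the current of the limit family is non-zero. By Corollary~\ref{c:T}(2), so is that of the $N$-th rescaled family on a fixed ball, for large $N$. This current is a constant multiple of the rescaling of $\mu_\bif$. Therefore $t_0\in\operatorname{supp}\mu_\bif$.

Finally, let $\zeta=e^{2i\pi/d}$. The map $1+(\zeta-1)/\bar z^d$ has critical orbit $0\mapsto\infty\mapsto1\mapsto\zeta\mapsto\zeta$. Its second iterate has three postcritical points, so it is not a flexible Latt\`es map. Hence $\mu_\bif\ne0$.
\end{proof}

\section{Anti-polynomials and the Tricorn}

\subsection{Counting centers}\label{s:count}

The coordinates on $\mathcal P_d^*$ are the $c_i$, with $\sum c_i=0$, and $R(0)$. Give them weights $1$ and $d$. The map $(R(c_i))_i$ is then homogeneous of weight $d$ and vanishes only at the origin, so it is proper of degree $d^{p-1}$. Hence the map $v=(f(c_i))_i$ has degree $(-d)^p/d$.

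Suppose that $|v_i|=\max_j|v_j|$ is large. By homogeneity, $c_j=O(|v_i|^{1/d})$ and $f(z)=\bar z^d(1+o(1))$ for $|z|\ge|v_i|$. So the connectedness locus is compact. Moreover, with $q(z)=\bar z^d$, the straight homotopy from $\Psi$ to $(q^{n_i-1}(v_i))_i$ is proper. Therefore
\[\sum_{\Psi=0}\operatorname{sign}\det D\Xi=\deg\Psi=(-d)^{|\un|}/d .\]
The signs do not depend on $\un$. By M\"obius inversion in each index, the same sum over the maps with exact periods $n_i$ equals
\[\frac1d\prod_i\sum_{k\mid n_i}\operatorname{mob}(n_i/k)(-d)^k.\]
If the $n_i$ are distinct, these maps are the centers of type $\un$. They all have the same sign by Proposition~\ref{p:sign}, which gives the formula of Theorem~\ref{C}.

\subsection{The Chebyshev parameters: Theorem~\ref{C}}

Let $\mathcal T\subset\mathcal P_d^*$ be the finite set of maps conjugate to $\pm\mathrm{Ch}_d(\bar z)$, where $\mathrm{Ch}_d(2\cos\vartheta)=2\cos d\vartheta$. By (F3), the only other circular map in the connectedness locus is $\bar z^d$. The gap of Theorem~\ref{t:gap} fails on $\mathcal T$, and we use a degree argument instead.

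\begin{lemma}\label{l:cheb}
For $t_0\in\mathcal T$ and $\epsilon>0$, there is a neighborhood $B$ of $t_0$ with $\mu_{\un}(B)\le2\epsilon$ for all $\un$.
\end{lemma}

\begin{proof}
After an affine conjugation, $f_0=f_{t_0}$ has Julia set $[-2,2]$. Its critical points are simple, and each $v_i(t_0)$ is an endpoint. Let $e_i(t)$ be the continuation of this repelling or prerepelling point. By Lemma~\ref{l:mis}, the $v_i-e_i$ are coordinates near $t_0$.

Let $\beta$ be an endpoint fixed by $f_0^2$. Enclose it in a small Jordan domain, bounded by an arc of equipotential and by the two external rays landing at a nearby repelling periodic point of $(-2,2)$. On a small ball $\Lambda_0$ about $t_0$, this boundary moves continuously \cite[Lemma~B.1]{GM} and its forward orbit avoids the critical points. Let $Y_i(t)$ be the pull-back of this domain, for the appropriate $\beta$, by the branch of $f_t^{-2k}$ sending $\beta(t)$ to $e_i(t)$. Put
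\[B=\{t\in\Lambda_0\,;\ v_i(t)\in Y_i(t)\text{ for all }i\}.\]
For $k$ large, $B\Subset\Lambda_0$, and the forward orbit of $\partial Y_i(t)$ avoids the critical points. For $t\in B$, no orbit goes from a critical point to a critical point in fewer than $2k$ steps.

Let $h_{i,t}:\overline\D\to\overline{Y_i(t)}$ be Riemann maps, continuous in $t$, with $h_{i,t}(0)=e_i(t)$. The map $H=(h_{i,t}^{-1}(v_i(t)))_i:B\to\D^p$ is proper. Its degree is $\pm1$, as one sees at its only zero $t_0$. For a permutation $\sigma$ and positive integers $\ul=(\ell_i)$, consider the system
\begin{equation}\label{e:sys}
f_t^{\ell_i}(c_i)-c_{\sigma(i)}=0,\qquad1\le i\le p.
\end{equation}
With $t_s=(1-s)t+st_0$, the homotopy
\[\Big(f_{t_s}^{\ell_i-1}\big(h_{i,t_s}(H_i(t))\big)-c_{\sigma(i)}(t_s)\Big)_i\]
has no zero on $\partial B$. So the degree of \eqref{e:sys} on $B$ is, up to sign,
\[\prod_i\#\big(Y_i(t_0)\cap f_0^{1-\ell_i}(c_{\sigma(i)})\big).\]
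For fixed $c\in(-2,2)$ and all $j\ge0$, $\tau>0$, at most $C\tau d^j$ solutions of $2\cos(d^j\vartheta)=\pm c$ lie within $\tau$ of $0$ or $\pi$. Hence, for $k$ large, this degree has modulus at most $\epsilon d^{|\ul|}$ for all $\ul$ and $\sigma$.

Let $\mathcal N(\ul,\sigma)$ count the solutions in $B$ for which each $\ell_i$ is the first positive time at which $c_i$ hits a critical point. At any solution, the differential of \eqref{e:sys} is $(D\Xi_{\sigma(i)})_i$, so the index is $\pm1$. By Proposition~\ref{p:sign}, the solutions counted by $\mathcal N(\ul,\sigma)$ all have the same index. Every other solution is counted by some $\mathcal N(\ul',\sigma')$ with $\ell_i'\le\ell_i$ for all $i$ and $|\ul'|\le|\ul|-2k$. Thus
\[\mathcal N(\ul,\sigma)\le\epsilon d^{|\ul|}+\sum_{\ul',\sigma'}\mathcal N(\ul',\sigma').\]
Take $k$ so large that $p!\sum_{j\ge2k}(j+1)^pd^{-j}\le1/2$. Induction on $|\ul|$ gives $\mathcal N(\ul,\sigma)\le2\epsilon d^{|\ul|}$. The case $\sigma=\mathrm{id}$ is the lemma.
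\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
There are no centers outside the connectedness locus, and none of large type near $\bar z^d$. By \S\ref{s:equi}, the measures $\mu_{\un}$ therefore converge on $\mathcal P_d^*\setminus\mathcal T$, locally exponentially fast. By Lemma~\ref{l:cheb}, they converge weakly on $\mathcal P_d^*$ to a finite measure $\mu_\bif$ which does not charge $\mathcal T$, and their masses converge too. Along tuples of distinct periods, \S\ref{s:count} shows that the limit mass is $1/d$.
\end{proof}

\subsection{In the quadratic family: Theorem~\ref{D}}

Let $f_c(z)=\bar z^2+c$ and let $\phi_c$ be its B\"ottcher coordinate. By Nakane \cite{Na}, $\Phi(c)=\phi_c(c)$ is a diffeomorphism from the complement of the Tricorn onto $\C\setminus\overline\D$. By \cite[Theorem~3]{GV}, $\Phi^{-1}$ has radial limits almost everywhere. The measure $\mu^*_\bif$ is the image of Lebesgue measure under this boundary map.

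\begin{proof}[Proof of Theorem~\ref{D}]
Let $\omega'$ be a radial probability form supported in a distant annulus. Over a large disk of parameters, its pull-back by $(c,z)\mapsto\phi_c(z)$ is a closed form with integral $1$ on the fibers. By Corollary~\ref{c:T}(1), we may use it to compute $\mu_\bif$ at non-circular parameters.

Off the Tricorn we have $\phi_c(f_c^n(0))=q^{n-1}(\Phi(c))$, where $q(z)=\bar z^2$. Hence twice the $n$-th approximation of $\mu_\bif$ is, up to a constant sign, the image under $\Phi^{-1}$ of a rotation-invariant probability measure. The latter is carried by an annulus which shrinks to the unit circle. By dominated convergence, $2\mu_\bif=\mu_\bif^*$ on the set of non-circular parameters. This set has full measure for $2\mu_\bif$, and both measures have mass $1$, so they are equal. The first assertion now follows from Theorem~\ref{C}.

The second follows from the identity $f_c^2(z)=(z^2+\bar c)^2+c$, by taking even times in Theorem~\ref{A}. The restriction is defined in this way at non-circular parameters, and $\mu_\bif^*$ gives no mass to the others.
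\end{proof}

\end{document}
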